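\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\IN}{\mathit{IN}}
\newcommand{\OUT}{\mathit{OUT}}
\newcommand{\ter}{\mathit{ter}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Max-Flow Min-Cut for countable networks]
{A Short Proof of the Max-Flow Min-Cut Theorem for Countable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aharoni, Berger,
Georgakopoulos, Perlstein and Spr\"ussel that every countable network has a
cut and a flow such that the flow saturates the cut and vanishes on the
reverse cut. No assumption is made on the degrees or on the total capacity at
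a vertex. The proof works in the given network, with no reduction to webs or
to bipartite graphs, and builds the flow by pushing excess out of one vertex
at a time.
\end{abstract}
\maketitle

\section{Introduction}

Aharoni, Berger, Georgakopoulos, Perlstein and Spr\"ussel \cite{ABGPS}
extended the Max-Flow Min-Cut theorem of Ford and Fulkerson \cite{FF} to
countable networks, in the following form:

\begin{theorem}\label{main}
Every countable network has a flow and an $s$--$t$~cut that are orthogonal,
that is, the flow saturates the cut and vanishes on the reverse cut.
\end{theorem}

This is the analogue for real capacities of the infinite Menger theorem
\cite{Aharoni,AB}. The difficulty lies in the vertices of infinite total
capacity, at which Kirchhoff's law need not survive a pointwise limit.

The proof in \cite{ABGPS} passes from the network to a vertex-weighted web,
and from there to a bipartite web. In the latter it saturates each vertex by a
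transfinite recursion, which rests on a separate theorem about the
attainability of flow values. Lochbihler \cite{Lochbihler} formalised this
proof, repairing several of its steps. He also found a simpler argument, based
on the finite theorem, for networks in which every vertex other than the
source has finite total outgoing capacity; that argument still goes through
bipartite webs. We know of no other proof of the unrestricted statement.

In this paper we prove Theorem~\ref{main} directly. The plan is the one that
goes back to Podewski and Steffens \cite{PS} and is followed in
\cite{Aharoni,AB,ABGPS}: take a largest \emph{wave}, and continue it step by
step without ever creating a \emph{hindrance}. Both notions are adapted from
these papers, and so are the ideas of combining waves and of trimming them.
Waves bounded by edge cuts were used, for systems of paths, by Jo\'o
\cite{JooMenger}.

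Three changes make the proof short. First, we define waves in the network
itself, relative to a lower bound, as in Hoffman's circulation theorem
\cite{Hoffman}. The lower bound is the part of the flow built so far, and it
grows by local pushes as in preflow algorithms \cite{GT}. This makes both
reductions unnecessary. Second, we show that a large hindrance survives a
small decrease of the lower bound by choosing a single maximal weighting of
augmenting paths (Section~\ref{sec:waves}). The statement is the counterpart
of \cite[Lemma~6.7]{ABGPS}, and is related to the main result of
\cite{JooWasteful}; our argument for it needs no attainability theorem. Third,
we perturb all edges leaving a vertex at once (Section~\ref{sec:push}). As a
result we only have to avoid hindrances, whereas the recursion of
\cite[Lemmas~6.9 and~6.10]{ABGPS} has to restore the absence of all non-zero
waves after every step.

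The proof is completed in Section~\ref{sec:main}. In
Section~\ref{sec:mundane} we deduce the supplement, also due to \cite{ABGPS},
that in the absence of infinite trails the flow can be taken to be a sum of
flows along finite paths. No result from the papers cited is used in the
proofs.

\section{Definitions and Notation}\label{sec:defs}

Our networks and flows are those of \cite{ABGPS}. Let $D=(V,E)$ be a countable
loopless digraph. The head of an edge $e$ is $\ter(e)$. We write $E(X,Y)$ for
the set of edges from $X$ to $Y$, and put $\OUT(X)=E(X,V\setminus X)$ and
$\IN(X)=E(V\setminus X,X)$, omitting braces when $X$ is a single vertex. The
characteristic function of an edge $e$ is $\chi(e)$, and that of the edge set
of a path or cycle $Q$ is $\chi(Q)$.

For a non-negative function $g$ we write $\supp(g)$ for its support,
$g[A]=\sum_{a\in A}g(a)$, and $\|g\|$ for the sum of all its values. If $g$ is
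defined on $E$, the \emph{degrees} of a vertex $v$ are
$d^+_g(v)=g[\OUT(v)]$ and $d^-_g(v)=g[\IN(v)]$. These sums are taken, and
compared, in $[0,\infty]$.

\begin{definition}
A \emph{network} $(D,c,s,t)$ consists of a digraph $D$ as above, a capacity
function $c:E\to\R_+=[0,\infty)$, and distinct vertices $s,t$ with
$\IN(s)=\OUT(t)=\emptyset$. A \emph{pseudoflow} is any function $f$ on $E$
with $0\le f\le c$. It is a \emph{flow} if $d^+_f(v)=d^-_f(v)$ for all
$v\notin\{s,t\}$. An \emph{$s$--$t$~cut} is a set $\OUT(S)$ with $s\in S$ and
$t\notin S$. It is \emph{orthogonal} to $f$ if $f=c$ on $\OUT(S)$ and $f=0$ on
$\IN(S)$.
\end{definition}

Functions are ordered pointwise, and ``increasing'' is meant in the weak
sense. We use monotone convergence freely: if non-negative functions $g_n$
increase to $g$, then $g_n[A]\to g[A]$ for every $A$, and if moreover
$\|g-g_1\|<\infty$, then $\|g-g_n\|\to0$. All our maximal objects come from
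the following form of Zorn's lemma.

\begin{lemma}\label{max}
Let $K$ be a non-empty set of functions from a countable set to $\R_+$. If the
limit of every increasing sequence in $K$ belongs to $K$, then $K$ has a
maximal element.
\end{lemma}

\begin{proof}
As the domain is countable, a non-empty chain in $K$ has a countable subset,
and hence an increasing sequence, with the same pointwise supremum. So the
chain has an upper bound in $K$.
\end{proof}

\section{Waves over a lower bound}\label{sec:waves}

In this section and the next we fix $D$, $c$ and a set $U\subseteq V$, which
will be the set of vertices where Kirchhoff's law is to be achieved. The
source and the sink play no role.

\begin{definition}
Let $f$ be a pseudoflow. An \emph{$f$-wave} is a pair $(X,g)$ of a set
$X\subseteq U$ and a pseudoflow $g\ge f$ such that
\begin{enumerate}
\item[(W1)] $g=c$ on $\OUT(X)$ and $g=f$ on $\IN(X)$; and
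\item[(W2)] $d^+_g(x)\le d^-_g(x)$ for every $x\in X$.
\end{enumerate}
For $\eps\ge0$, an $f$-wave is an \emph{$\eps$-hindrance for $f$} if
$d^+_g(z)+\eps<d^-_g(z)$ for some $z\in X$. A $0$-hindrance is just called a
\emph{hindrance}, and $f$ is \emph{hindered} if there is a hindrance for it.
\end{definition}

In a finite digraph a hindrance gives $f[\IN(X)]>c[\OUT(X)]$: more has been
sent into $X$ than can leave it. Note that $(\emptyset,f)$ is an $f$-wave.
Since the values of $g$ on edges with no endvertex in $X$ do not matter, we
can always arrange that
\begin{equation}\label{normal}
g=f\text{ on all edges that start outside }X.
\end{equation}

We need two facts about waves. The first is that they can be united.

\begin{lemma}\label{union}
Given countably many $f$-waves $(X_i,g_i)$, there is an $f$-wave $(X,g)$ with
$X=\bigcup_iX_i$.
\end{lemma}

\begin{proof}
Index the waves by positive integers. For $v\in X$ let $i(v)$ be the least $i$
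with $v\in X_i$, and put $i(v)=\infty$ for $v\notin X$. For an edge $e$ from
$u$ to $v$ define
\[
g(e)=\begin{cases}
c(e)&\text{if }i(u)<i(v),\\
g_i(e)&\text{if }i(u)=i(v)=i<\infty,\\
f(e)&\text{otherwise.}
\end{cases}
\]
Then $f\le g\le c$, and (W1) holds. Let $x\in X$ and $i=i(x)$. An edge between
$x$ and a vertex $y$ with $i(y)\ge i$ has the same value in $g$ as in $g_i$;
for $i(y)>i$ this is (W1) for $(X_i,g_i)$. If $i(y)<i$, the edge has value $c$
when it enters $x$ and value $f$ when it leaves $x$. Hence
$d^+_g(x)\le d^+_{g_i}(x)\le d^-_{g_i}(x)\le d^-_g(x)$.
\end{proof}

The second is that lowering $f$ a little cannot destroy a large hindrance.

\begin{lemma}\label{stable}
Let $f\le f'$ be pseudoflows with $\eps:=\|f'-f\|<\infty$. If there is an
$\eps$-hindrance for $f'$, then $f$ is hindered.
\end{lemma}

\begin{proof}
Let $(X,g)$ be an $f'$-wave and let $z\in X$ satisfy
$d^+_g(z)+\eps<d^-_g(z)$. In this proof paths may traverse edges in either
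direction. Let $\mathcal P$ be the countable set of finite paths that start at
$z$ and have their last vertex, and no other, outside $X$. For
$P\in\mathcal P$ let $\pi_P$ be $1$ on the forward edges of $P$, $-1$ on its
backward edges, and $0$ elsewhere. Let $K$ be the set of all
$\lambda:\mathcal P\to\R_+$ with $\|\lambda\|<\infty$ for which
\[
g_\lambda:=g+\sum_{P\in\mathcal P}\lambda(P)\pi_P
\quad\text{satisfies}\quad f\le g_\lambda\le c.
\]

Every $\lambda\in K$ has $\|\lambda\|\le\eps$. Indeed, each path in
$\mathcal P$ has exactly one edge $e$ between $X$ and $V\setminus X$. If
$e\in\OUT(X)$, then all paths through $e$ use it forwards and $g(e)=c(e)$, so
they have weight $0$. If $e\in\IN(X)$, then they all use it backwards and
$g(e)=f'(e)$, so their total weight is at most $f'(e)-f(e)$. It follows that
an increasing sequence in $K$ converges in norm, and so its limit is in $K$.
As $0\in K$, Lemma~\ref{max} gives a maximal $\lambda\in K$. Put
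$h=g_\lambda$.

A path has at most two edges at any vertex, so $h-g$ is absolutely summable
over the edges at each vertex. Thus, in passing from $g$ to $h$, the two
degrees of a vertex of $X\setminus\{z\}$ change by the same finite amount. At
$z$ the changes are also finite, and that of the out-degree exceeds that of
the in-degree by $\|\lambda\|\le\eps$. Therefore $d^+_h\le d^-_h$ on $X$, with
strict inequality at $z$.

Let $Y$ be the set of vertices reachable from $z$ by a path with $h<c$ on its
forward edges and $h>f$ on its backward edges. No such path belongs to
$\mathcal P$, since its weight could then be increased. Hence $Y\subseteq X$.
By the definition of $Y$ we have $h=c$ on $\OUT(Y)$ and $h=f$ on $\IN(Y)$. So
$(Y,h)$ is a hindrance for $f$.
\end{proof}

\section{Pushing flow forward}\label{sec:push}

The aim of this section is to prove:

\begin{theorem}\label{link}
Let $f_0$ be an unhindered pseudoflow with $d^+_{f_0}\le d^-_{f_0}$ on $U$.
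Then there is a pseudoflow $f\ge f_0$ with $d^+_f=d^-_f$ on $U$ that agrees
with $f_0$ on all edges starting outside $U$.
\end{theorem}

The main step is that any finite part of the excess at a vertex can be passed
on without creating a hindrance.

\begin{lemma}\label{push}
Let $f$ be an unhindered pseudoflow, let $v\in U$, and let $r$ be a real
number with $d^+_f(v)\le r\le d^-_f(v)$. Then $f$ can be increased on
$\OUT(v)$ to an unhindered pseudoflow in which $v$ has out-degree $r$.
\end{lemma}

\begin{proof}
Let $K$ be the set of unhindered pseudoflows $k\ge f$ that agree with $f$
outside $\OUT(v)$ and have $d^+_k(v)\le r$. If $k_n\in K$ increase to $k$,
then $d^+_k(v)\le r$ and $\|k-k_n\|\to0$. A hindrance for $k$ would thus be a
$\|k-k_n\|$-hindrance for large $n$, and $k_n$ would be hindered by
Lemma~\ref{stable}. So $k\in K$. By Lemma~\ref{max} we may therefore assume
that $f$ itself is maximal in $K$. Suppose, for contradiction, that
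$d^+_f(v)<r$.

Let $F=\{e\in\OUT(v): f(e)<c(e)\}$. Since $F$ is countable, there is a
function $\eta:E\to\R_+$ with support exactly $F$ such that
\[
f':=f+\eta\le c\qquad\text{and}\qquad d^+_f(v)+2\|\eta\|<r.
\]
For each $e\in F$, the maximality of $f$ gives a hindrance $(X_e,g_e)$ for
$f+\eta(e)\chi(e)$. We must have $e\in\IN(X_e)$, as otherwise $(X_e,g_e)$
would also be a hindrance for $f$. Thus $v\notin X_e$ and $\ter(e)\in X_e$.
Redefine $g_e$ to equal $f'$ on $\OUT(v)$. At the vertices of $X_e$ this
changes no out-degree and lowers no in-degree, so $(X_e,g_e)$ becomes an
$f'$-wave.

By Lemma~\ref{union} and \eqref{normal} there is an $f'$-wave $(X,g)$ with
$X=\bigcup_{e\in F}X_e$ and with $g=f'$ on all edges starting outside $X$, in
particular on $\OUT(v)$. An edge from $v$ to a vertex outside $X$ is not in
$F$, and so is saturated. Hence $(X\cup\{v\},g)$ satisfies (W1) with respect
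to $f'$. Moreover,
\[
d^+_g(v)+\|\eta\|=d^+_f(v)+2\|\eta\|<r\le d^-_f(v)\le d^-_g(v).
\]
So $(X\cup\{v\},g)$ is an $\|\eta\|$-hindrance for $f'$. By
Lemma~\ref{stable} $f$ is hindered, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
We may assume $U\ne\emptyset$. Let $v_1,v_2,\ldots$ list the vertices of $U$,
each infinitely often. Given an unhindered $f_{n-1}$, put
$r_n=\min\{n,d^-_{f_{n-1}}(v_n)\}$. If the out-degree of $v_n$ is less than
$r_n$, raise it to $r_n$ by Lemma~\ref{push}; otherwise change nothing. The
resulting pseudoflow $f_n$ is unhindered, and still satisfies
$d^+_{f_n}\le d^-_{f_n}$ on $U$.

Let $f=\lim f_n$. By monotone convergence $d^+_f\le d^-_f$ on $U$. Conversely,
for $v\in U$ we have $d^+_f(v)\ge\min\{n,d^-_{f_{n-1}}(v)\}$ for infinitely
many $n$, and the right-hand side tends to $d^-_f(v)$. Only edges starting in
$U$ have been changed.
\end{proof}

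\section{The orthogonal pair}\label{sec:main}

The cut will be the boundary of a largest wave. We continue the wave beyond
the cut by Theorem~\ref{link}, and then trim the excess behind it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U=V\setminus\{s,t\}$, and let $f_0$ equal $c$ on $\OUT(s)$ and $0$
elsewhere. Let $X$ be the union of the vertex sets of all $f_0$-waves.
Countably many of them already cover $X$, so by Lemma~\ref{union} there is an
$f_0$-wave $(X,g)$, which we take to satisfy \eqref{normal}. Put
$S=X\cup\{s\}$. Then $g=c$ on $\OUT(S)$, and $g=0$ on all edges starting
outside $S$.

Consider the digraph $D'=D-\IN(S)$ with the set $U'=U\setminus X$. We identify
the pseudoflows in $D'$ with those in $D$ that vanish on $\IN(S)$. We claim
that every $g$-wave $(Y,h)$ with respect to $D'$ and $U'$ has $Y=\emptyset$.
By \eqref{normal} we may assume that $h=g$ on all edges starting outside $Y$.
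Then $h$ agrees with $g$ on all edges meeting $X$, and with $f_0$ on all edges
starting outside $X\cup Y$. It saturates $\OUT(X\cup Y)$, since an edge in
this set belongs either to $\OUT(X)$ or, as $\IN(s)=\emptyset$, to
$\OUT(Y)\cap E(D')$. Thus $(X\cup Y,h)$ is an $f_0$-wave in $D$, and
$Y=\emptyset$ by the choice of $X$.

In particular $g$ is unhindered with respect to $D'$ and $U'$, and $d^+_g=0$
on $U'$. Theorem~\ref{link} gives a pseudoflow $f$ that has $d^+_f=d^-_f$ on
$U'$, vanishes on $\IN(S)$, and agrees with $g$ on all edges starting in $S$.
So $f$ is orthogonal to $\OUT(S)$, and $d^+_f\le d^-_f$ on $X$.

Finally, let $K$ be the set of pseudoflows $k\le f$ that agree with $f$
outside $E(S,S)$ and satisfy $d^-_k\le d^+_k$ on $X$. Setting $k=0$ on
$E(S,S)$ shows that $K\ne\emptyset$, and $K$ is closed under increasing
limits. Let $k$ be maximal in $K$. If $d^-_k(x)<d^+_k(x)$ for some $x\in X$,
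then $d^-_k(x)<d^+_f(x)\le d^-_f(x)$. Hence some $e\in\IN(x)$ has $k(e)<f(e)$,
and a small increase of $k(e)$ keeps $k$ in $K$, a contradiction. So
$d^-_k=d^+_k$ on $X$. As $k$ agrees with $f$ on all edges meeting
$V\setminus S$, it is a flow orthogonal to $\OUT(S)$.
\end{proof}

\section{Networks without infinite trails}\label{sec:mundane}

Following \cite{ABGPS}, call a flow \emph{mundane} if it has the form
$\sum_i\theta_i\chi(P_i)$, where $\theta_i>0$ and the $P_i$ are directed
$s$--$t$~paths. An \emph{infinite trail} is a directed walk that repeats no
edge and is infinite forwards or backwards. For completeness we derive
\cite[Corollary~7.3]{ABGPS} from Theorem~\ref{main}.

\begin{corollary}
If a countable network has no infinite trail, then the flow in
Theorem~\ref{main} can be chosen to be mundane.
\end{corollary}

\begin{proof}
Let $f$ be a flow orthogonal to the $s$--$t$~cut $\OUT(S)$. All paths and
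cycles below are directed. Let $k\le f$ be a flow, and let $\mathcal Q$ be a
set of $s$--$t$~paths or cycles that all meet one finite set of edges. The
functions $\lambda:\mathcal Q\to\R_+$ with $\sum\lambda(Q)\chi(Q)\le k$ have
bounded norm, and by Lemma~\ref{max} there is a maximal one. Subtracting the
corresponding sum from $k$ lowers both degrees of each vertex other than $s,t$
by the same finite amount. So it leaves a flow, whose support contains no
member of $\mathcal Q$. We call this \emph{removing $\mathcal Q$}. It can be
applied to the set of all cycles through a given vertex, because a maximal
family of edge-disjoint such cycles is finite when there is no infinite trail.

We claim that if $k\le f$ is a flow, then every $e\in\OUT(S)\cap\supp(k)$ lies
on an $s$--$t$~path in $\supp(k)$. As $k=0$ on $\IN(S)$, the edge $e$ is on no
cycle in $\supp(k)$. If $v=\ter(e)$ is not $t$, remove the cycles through $v$.
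The value on $e$ is unchanged, so some edge leaving $v$ is still in the
support, and it is on no cycle in the new support. Repeat with this edge. The
resulting walk never returns to a vertex, so it ends, necessarily at $t$. In
the same way, starting again from $k$, we extend $e$ backwards to $s$. The two
extensions lie in $V\setminus S$ and in $S$ respectively, so together with $e$
they form a path. This proves the claim.

Now enumerate $\OUT(S)$ as $e_1,e_2,\ldots$, and remove from $f$ the
$s$--$t$~paths through $e_1$, then those through $e_2$, and so on. By the
claim, nothing is left on $e_n$ after step $n$. The sum of all the removed
weighted paths is thus a mundane flow that is at most $f$ and equals $f$ on
$\OUT(S)$. Hence it is orthogonal to $\OUT(S)$.
\end{proof}

\end{document}
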